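\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fix}{\mathrm{fix}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Word Measures of Long Words: Nearly Ramanujan Schreier Graphs of $\GL_N(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $r$ independent uniformly random matrices in $\GL_N(q)$, acting on the nonzero vectors of $\mathbb{F}_q^N$. Their Schreier graph has degree $d=2r$. We prove that, with probability tending to $1$ as $N\to\infty$, all of its nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+O_q(d^{-3/2}\log^2d)$. Thus, for every $\eta>0$, these graphs come within $\eta$ of the Ramanujan bound once $d$ is large enough. The same holds for the actions on linearly independent $k$-tuples and on $k$-dimensional subspaces, for every fixed $k$.

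The proof needs word measures of words much longer than $N$. The trajectory of a vector along such a word satisfies many unavoidable linear relations, and the usual expansion over right ideals of the free group algebra gives no effective estimate. We record only the relations that are visible to a single generator, and count them by an exposure process. The resulting estimate holds as long as each generator occurs at most a small multiple of $N$ times.

A second bound, with logarithmic dependence on $q$, is also given. We do not determine the limit of the second eigenvalue for a fixed degree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the field with $q$ elements, and let $F$ be the free group on $S=\{x_1,\dots,x_r\}$, where $r\ge2$. Sending each $x\in S$ to an independent uniformly random matrix $g_x\in\GL_N(K)$ turns $V=K^N$ into a random right module over the free group algebra $\mathcal{A}=K[F]$. It also produces a random graph of degree $d=2r$, namely the Schreier graph in which every $v\in V\setminus\{0\}$ is joined to the vectors $vg_x^{\pm1}$.

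By the Alon--Boppana theorem \cite{Nilli}, the second eigenvalue of a large $d$-regular graph is at least $2\sqrt{d-1}-o(1)$. Friedman \cite{Friedman} proved that Schreier graphs of random permutations attain this bound; see \cite{Bordenave,CGTV,Cassidy} for other proofs and extensions. One route to such results goes through word measures. Using the work of Puder and Parzanchevski \cite{PP}, Puder \cite{Puder} obtained the upper bound $2\sqrt{d-1}+1$. Friedman and Puder \cite{FP} improved it to $2\sqrt{d-1}+2/\sqrt{d-1}$, and Hanany and Puder \cite{HP} treated actions on tuples.

Ernst-West, Puder and Seidel \cite{EPS} developed the parallel theory of word measures on $\GL_N(K)$, in which right ideals of $\mathcal{A}$ take the place of subgroups of $F$. The expansion of the Schreier graphs above is among the questions they raise \cite[Section~7]{EPS}. Their theory in turn motivated Seidel's study of exposure orders and bases of ideals \cite{Seidel}. The closest earlier spectral result known to us is due to Eberhard and Jezernik \cite{EJ}, who proved a uniform spectral gap when the number of generators exceeds a suitable power of $q$.

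In this paper we determine the largest nontrivial eigenvalue up to an additive error that tends to zero with the degree.

\subsection{Nearly Ramanujan Schreier Graphs}

\begin{defn}
\textbf{(Frames)} A \emph{$k$-frame} is a linearly independent $k$-tuple of vectors in $V$. Let $\Omega$ be the set of $k$-frames, and let $\rho$ be the random unitary representation of $F$ on the functions $\Omega\to\mathbb{C}$ of sum zero. Set
\[
\lambda=\Big\|\sum_{x\in S}\big(\rho(x)+\rho(x^{-1})\big)\Big\|.
\]
\end{defn}

Thus $\lambda$ is the largest absolute value of a nontrivial eigenvalue of the Schreier graph on $\Omega$. The graph on nonzero vectors is the case $k=1$. Our main result is the following.

\begin{thm}\label{thm:main}
Fix a prime power $q$, an integer $k\ge1$ and an even integer $d\ge4$. With probability tending to $1$ as $N\to\infty$,
\[
\lambda\le2\sqrt{d-1}+q^{500k^3}\,\frac{\log^2d}{d^{3/2}}.
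\]
\end{thm}

In particular, for every $\eta>0$ and every even $d\ge d_0(q,k,\eta)$, we have $\lambda\le2\sqrt{d-1}+\eta$ with probability tending to $1$. The bound passes to every equivariant quotient of $\Omega$, such as projective space and the Grassmannian of $k$-dimensional subspaces. These graphs are specified by only $O(d\log^2|\Omega|)$ bits, whereas random permutations of $\Omega$ require about $r|\Omega|\log|\Omega|$.

Theorem \ref{thm:main} is informative only when $d$ exceeds a power of $q$. The next bound applies to much larger fields.

\begin{thm}\label{thm:fields}
Fix $q$, $k$ and $d$ as above. With probability tending to $1$ as $N\to\infty$,
\[
\lambda\le2\sqrt d\,\exp\big(1000k^3\log q/\sqrt d\big).
\]
In particular, if $\sqrt d\ge1000k^3\log q$, then $\lambda\le2\sqrt d+4000k^3\log q$.
\end{thm}

\subsection{Word Measures of Long Words}

For $g\in\GL_N(K)$, let $\fix(g)$ be the number of $k$-frames fixed by $g$, and let $\chi=\fix-1$. We write $\E_w$ for the expectation at the random matrix $w(g_{x_1},\dots,g_{x_r})$, so that $\E_w[\chi]=\E\tr\rho(w)$.

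The trace method with words of length $L$ loses a factor of $|\Omega|^{1/L}\approx q^{kN/L}$. A nearly optimal bound therefore requires $L$ to be a large multiple of $N$. The asymptotic results of \cite{EPS} concern the opposite regime, where $w$ is fixed and $N\to\infty$. We show that the relevant restriction is on the number of occurrences of each generator. The decay of $\E_w[\chi]$ is then controlled by the following quantity.

\begin{defn}\label{def:delta}
\textbf{(Double Factorizations)} Let $w\ne1$ be cyclically reduced. A \emph{double factorization} of $w$ of size $\delta$ consists of nonempty reduced words $u_1,\dots,u_\delta$, not necessarily distinct, and an expression of a cyclic rotation of $w$ as a product $u_{i_1}^{\pm1}u_{i_2}^{\pm1}\cdots$ without cancellation, in which each index $1,\dots,\delta$ is used at least twice. Let $\delta(w)$ be the least size of a double factorization, or $\infty$ if there is none.
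\end{defn}

For example, $\delta(x_1^2\cdots x_r^2)=r$. We have $\delta(w)=1$ exactly when $w$ is a proper power. If some generator occurs in $w$ exactly once, then $\delta(w)=\infty$. Otherwise $\delta(w)$ is at most the number of generators occurring in $w$.

\begin{thm}\label{thm:words}
\textbf{(Uniform Estimate)} Let $w$ be a cyclically reduced word of length $L\ge1$ in which no generator occurs more than $\ell$ times. Suppose that $(2Lq^{k\ell})^{20k}\le q^N$.
\begin{enumerate}
\item If $w$ is not a proper power, then $|\E_w[\chi]|\le q^{-N(\delta(w)-1)/12}$.
\item If $w=u^s$, where $s\ge2$ and $u$ is not a proper power, then $|\E_w[\chi]|\le q^{k^2s}$.
\end{enumerate}
\end{thm}

A linear relation among the vectors of a trajectory along $w$ corresponds to an element of $\mathcal{A}^k$ supported on the prefixes of $w$. There are about $q^{kL}$ possible relations, and the cost $q^{-N}$ of imposing one does not offset this number when $L>N$. We keep only the relations among vectors that are fed to the same matrix. Each letter admits at most $q^{k\ell}$ of these. An exposure process, modeled on those of \cite[Section~3]{EPS} and \cite{Seidel}, shows that few of them determine all the others.

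It follows that $\E_w[\chi]$ is a holomorphic function of $q^{-N}$, with a controlled bound on a disc of controlled radius. Its order of vanishing at the origin can then be estimated with $w$ fixed, and the Schwarz lemma turns this into a uniform bound. The idea of transferring information from $N=\infty$ by an analytic inequality comes from the polynomial method of \cite{CGTV}.

Words that use some generator too often are not covered by Theorem \ref{thm:words}. To prove Theorem \ref{thm:main}, we split the non-backtracking operator according to how unevenly its words use the generators, and estimate each part by a moment of a different order.

\subsection{Notation and Scope}

Throughout, $n=q^N$, $U=K^k$ and $(n)_i=\prod_{j=0}^{i-1}(n-q^j)$. A \emph{letter} is an element of $S\cup S^{-1}$. An \emph{occurrence} of a generator $x$ is an occurrence of either $x$ or $x^{-1}$. Logarithms are natural.

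The results have two limitations.
\begin{enumerate}
\item \textbf{Fixed degree.} The full analogue of Friedman's theorem would say that $\lambda\to2\sqrt{d-1}$ for each fixed $d$. We do not prove this. See Remark \ref{rem:barrier}.
\item \textbf{Small degree.} The constants are large and have not been optimized. For small $d$, and in particular for two generators, both spectral bounds are trivial.
\end{enumerate}

\subsection{Paper Organization}

Section \ref{sec:prelim} sets up the linear algebra attached to a word and recalls two facts on non-backtracking operators. Section \ref{sec:systems} introduces relation systems and proves Theorem \ref{thm:words}. Section \ref{sec:spectral} sums this estimate over words and deduces Theorems \ref{thm:main} and \ref{thm:fields}.

\section{Preliminary Concepts}\label{sec:prelim}

\subsection{The Cycle of a Word}

Let $w=w_1\cdots w_L$ be cyclically reduced, with $L\ge1$. The \emph{cycle} of $w$ has vertices $1,\dots,L$, read modulo $L$, and $L$ edges. The $t$-th edge consists of two \emph{darts}: the dart $e_t$ from $t$ to $t+1$, labeled $w_t$, and its reverse, labeled $w_t^{-1}$. Exactly two darts leave each vertex, and their labels are distinct because $w$ is cyclically reduced. The \emph{successor} of a dart is the dart that leaves its endpoint and is not its reverse. Let $D_a$ be the set of darts labeled $a$.

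Let $X=U^L$ be the space of $U$-valued functions on the vertices. For a letter $a$, let $X_a\le X$ consist of the functions supported on the origins of the darts in $D_a$. These origins are distinct, so we identify $X_a$ with $U^{D_a}$. Reversing darts gives an isomorphism
\[
J_a:X_a\to X_{a^{-1}},\qquad J_{a^{-1}}=J_a^{-1},
\]
which plays the role of right multiplication by $a$ in $\mathcal{A}^k$. For $a\ne b$, put $X_{ab}=X_a\cap X_b$. Since each vertex belongs to exactly two letters,
\[
X_a=\bigoplus_{b\ne a}X_{ab},\qquad X=\bigoplus_{\{a,b\}}X_{ab},\qquad\sum_{x\in S}\dim X_x=kL.
\]

A \emph{labeling} is a linear map $v:X\to V$. Equivalently, it assigns a $k$-tuple $v_t$ of vectors to each vertex $t$. Its \emph{relations at $a$} form the subspace $R_a(v)=X_a\cap\ker v$. For $x\in S$ and $B\subseteq D_x$, let $p_x(B;v)$ be the probability that, for every dart in $B$, the matrix $g_x$ maps the tuple at its origin to the tuple at its endpoint. Summing over the possible trajectories of a fixed frame gives
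\begin{equation}\label{eq:traj}
\E_w[\fix]=\sum_{v\in\Omega^L}\ \prod_{x\in S}p_x(D_x;v).
\end{equation}

\begin{claim}\label{cl:prob}
We have $p_x(B;v)=0$ unless $R_x(v)$ and $J_x^{-1}R_{x^{-1}}(v)$ have the same intersection with $U^B$. If they do, then $p_x(B;v)=1/(n)_i$, where $i=k|B|-\dim(R_x(v)\cap U^B)$.
\end{claim}
\begin{proof}
The event is that $v(y)g_x=v(J_xy)$ for all $y\in U^B$. An invertible $g_x$ can satisfy this only if $v$ and $v\circ J_x$ have the same kernel on $U^B$. In that case the event prescribes the images of $i$ independent vectors, and the prescribed images are independent.
\end{proof}

\subsection{A Dimension Inequality}

Choose a total order on the letters, and put $X_a^-=\bigoplus_{b<a}X_{ab}$ and $X_a^+=\bigoplus_{b>a}X_{ab}$. For $R\le X_a$, let
\[
c_a(R)=\dim R-\dim(R\cap X_a^-)-\dim(R\cap X_a^+)\ \ge0.
\]
We say that $R\le U^D$ \emph{splits} along a partition $D=B\sqcup B'$ if $R=(R\cap U^B)\oplus(R\cap U^{B'})$. Thus $c_a(R)=0$ exactly when $R$ splits along the partition of $D_a$ corresponding to $X_a=X_a^-\oplus X_a^+$.

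\begin{lem}\label{lem:half}
For every order on the letters and all subspaces $R_a\le X_a$,
\[
2\dim\sum_aR_a\ \ge\ \sum_a\big(\dim R_a+c_a(R_a)\big).
\]
\end{lem}
\begin{proof}
We have $X_a\cap\sum_{b<a}X_b=X_a^-$. Hence adding $R_a$ to $\sum_{b<a}R_b$ raises the dimension by at least $\dim R_a-\dim(R_a\cap X_a^-)$. Sum this over $a$, do the same for the opposite order, and add the two inequalities.
\end{proof}

Related counts along an order appear in the stacking arguments of Louder and Wilton \cite{LW} and in their extension to polymatroids by Shomroni \cite{Shomroni}.

\subsection{Non-Backtracking Operators}

Let $A_m\in\mathbb{C}[F]$ be the sum of all reduced words of length $m$, so that $\lambda=\|\rho(A_1)\|$.

\begin{claim}\label{cl:nb}
If $\lambda=\sqrt{d-1}\,(\zeta+\zeta^{-1})$ with $\zeta>1$, then $\|\rho(A_m)\|\ge\zeta^m(d-1)^{m/2}$.
\end{claim}
\begin{proof}
We have $A_1^2=A_2+d$, and $A_1A_m=A_{m+1}+(d-1)A_{m-1}$ for $m\ge2$. By induction, $\rho(A_m)$ acts on an eigenvector of $\rho(A_1)$ with eigenvalue $\pm\lambda$ as the scalar
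\[
(\pm1)^m(d-1)^{m/2}\Big(\zeta^m+\zeta^{-m}+\frac{d-2}{d-1}\sum_{i=1}^{m-1}\zeta^{m-2i}\Big).\qedhere
\]
\end{proof}

We also recall Haagerup's inequality \cite[Lemma~1.4]{Haagerup}.

\begin{lem}\label{lem:haagerup}
If $f\in\mathbb{C}[F]$ is supported on reduced words of length $m$, then convolution by $f$ on $\ell^2(F)$ has norm at most $(m+1)\|f\|_2$.
\end{lem}

\section{Relation Systems and Word Measures}\label{sec:systems}

In this section $w$ is cyclically reduced of length $L\ge1$, and no generator occurs in it more than $\ell$ times. Put
\[
Q=2Lq^{k\ell}\ \ge4.
\]
At most $2L$ letters label darts, and $\dim X_a\le k\ell$ for each of them. Hence there are at most $Q$ ways to choose such a letter $a$ together with a vector in $X_a$. The same holds with a linear functional on $X_a$ in place of a vector.

\subsection{A Rational Expression}

\begin{defn}
\textbf{(Relation Systems)} A \emph{relation system} for $w$ is a family of subspaces $R_a\le R_a'\le X_a$, indexed by the letters, such that $J_aR_a=R_{a^{-1}}$ and no $R_a$ contains a nonzero function supported at a single vertex. Its \emph{excess} is the integer
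\[
j=\dim\sum_aR_a'-\sum_{x\in S}\dim R_x=\dim\sum_aR'_a-\frac12\sum_a\dim R_a.
\]
\end{defn}

The excess is nonnegative by Lemma \ref{lem:half}. Let $\mu(i)=(-1)^iq^{i(i-1)/2}$, the M\"obius function of an interval of length $i$ in a lattice of subspaces. Define the rational function
\begin{equation}\label{eq:Phi}
\Phi_w(z)=\sum_{\text{relation systems}}z^{j}\ \prod_a\mu\big(\dim(R_a'/R_a)\big)\ \prod_{x\in S}\ \prod_{0\le i<\dim(X_x/R_x)}\frac1{1-q^iz}.
\end{equation}

\begin{prop}\label{prop:rational}
For every $N\ge k\ell$ we have $\E_w[\fix]=\Phi_w(1/n)$.
\end{prop}
\begin{proof}
Group the labelings in \eqref{eq:traj} by the subspaces $R_a=R_a(v)$. A labeling consists of frames exactly when no $R_a$ contains a nonzero function supported at one vertex. By Claim \ref{cl:prob}, it contributes only if $J_aR_a=R_{a^{-1}}$ for all $a$, and then it contributes $\prod_x1/(n)_{\dim(X_x/R_x)}$. These denominators are nonzero for every choice of the $R_x$, since $N\ge k\ell$.

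The number of linear maps $X\to V$ vanishing on given subspaces $R_a'$ is $n^{kL-\dim\sum R_a'}$. By M\"obius inversion in each $X_a$, the number of labelings with $R_a(v)=R_a$ for all $a$ is
\[
\sum_{(R_a'):\ R_a\le R_a'\le X_a}n^{kL-\dim\sum_aR_a'}\prod_a\mu\big(\dim(R_a'/R_a)\big).
\]
It remains to use $(n)_i=n^i\prod_{i'<i}(1-q^{i'}/n)$ and $\sum_x\dim X_x=kL$.
\end{proof}

\subsection{Exposing a Relation System}

The subspaces in a relation system may have large dimension even when the excess is small. The next proposition shows that they nevertheless have a short description.

\begin{prop}\label{prop:count}
There are at most $Q^{5j+k}$ relation systems of excess $j$. Each of them satisfies $\sum_a\dim(R_a'/R_a)\le2j$.
\end{prop}
\begin{proof}
Fix a system of excess $j$. Put $W=\sum_aR_a'$ and $R_a''=W\cap X_a$. Then $R_a\le R_a'\le R_a''$ and $\sum_aR_a''=W$. Lemma \ref{lem:half}, applied to the $R_a''$, gives
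\[
\sum_a\dim(R_a''/R_a)\le2\dim W-\sum_a\dim R_a=2j.
\]
This proves the second assertion. It also shows that the subspaces $R_a$ are cut out of the $R_a''$ by a list of $2j$ functionals, each attached to a letter $a$ and defined on $X_a$. (Here and below, lists are padded with zeros.) A second such list cuts out the $R_a'$. Since $W$ determines the $R_a''$, it remains to describe $W$.

Call a subspace $W'\le X$ \emph{closed} if $J_ay\in W'$ whenever $y\in W'\cap X_a$ is killed by the functionals attached to $a$ in the first list. The space $W$ is closed, because $J_aR_a=R_{a^{-1}}\le W$. We claim that $W$ is the smallest closed subspace containing some $j+k$ vectors of $\bigcup_aR_a''$. This suffices, since the system is then determined by three lists with $5j+k$ entries in total, and each entry has at most $Q$ possible values.

We expose the vertices in order. Let $X^{\le t}$ consist of the functions supported on $\{1,\dots,t\}$, and put
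\[
W_t=\sum_a\big(R_a''\cap X^{\le t}\big),
\]
so that $W_0=0$ and $W_L=W$. Let $1\le t<L$ and $a=w_t$. Let $Y_t$ consist of the elements of $R_a\le U^{D_a}$ that are supported on darts of the first $t$ edges, and let $i_t$ be the dimension of the projection of $Y_t$ to the coordinate $e_t$.

Every dart labeled $a$ on the first $t$ edges has its origin in $\{1,\dots,t\}$, because the reverse of $e_t$ is labeled $a^{-1}$. Its endpoint lies in $\{1,\dots,t+1\}$. Therefore $Y_t\le W_t$ and $J_aY_t\le W_{t+1}$. Moreover, the value of $J_ay$ at the vertex $t+1$ is $y(e_t)$, while every element of $W_t$ vanishes at that vertex. Hence
\[
\dim(W_t+J_aY_t)\ge\dim W_t+i_t.
\]
Thus $W_{t+1}$ is spanned by $W_t+J_aY_t$ together with at most $\dim W_{t+1}-\dim W_t-i_t$ vectors of $\bigcup_bR_b''$. List these vectors for every $t$, along with a basis of $W_1$ chosen from $\bigcup_bR_b''$. By induction on $t$, any closed subspace containing the listed vectors contains $W_t$, and so it contains $W$.

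The list has at most $\dim W-\sum_{t<L}i_t$ entries. Identify $R_{x^{-1}}$ with $R_x$ through $J_x$, and filter $R_x$ by the last edge in the support of an element. The successive quotients, over all $x\in S$, have dimensions $i_1,\dots,i_{L-1}$, together with one of dimension at most $k$ for the $L$-th edge. Hence $\sum_{t<L}i_t\ge\sum_x\dim R_x-k$, and the list has at most $j+k$ entries.
\end{proof}

Systems of excess zero admit a bound that does not involve $\ell$.

\begin{prop}\label{prop:zero}
Write $w=u^s$, where $s\ge1$ and $u$ is not a proper power. Then $1\le\Phi_w(0)\le q^{k^2s}$.
\end{prop}
\begin{proof}
Consider a system of excess zero. Lemma \ref{lem:half}, applied to the $R_a'$, shows that $R_a'=R_a$ and that $c_a(R_a)=0$ for every order on the letters. In particular, $\Phi_w(0)$ is the number of such systems. The zero system is one of them.

Using an order that begins with $b,a$, we see that $R_a$ is invariant under the projection to $X_{ab}$. Hence $R_a=\bigoplus_b(R_a\cap X_{ab})$, and
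\[
\dim\sum_aR_a=\sum_{\{a,b\}}\dim\big((R_a\cap X_{ab})+(R_b\cap X_{ab})\big).
\]
This equals $\frac12\sum_a\dim R_a$ only if $R_a\cap X_{ab}=R_b\cap X_{ab}$ for all $a\ne b$.

Now view $\mathcal{R}=\bigoplus_aR_a$ as a space of $U$-valued functions on the set of all darts. It is invariant under restriction to each $D_a$ and under reversal of darts. By the previous paragraph it is also invariant under exchanging the two darts at every vertex, and hence under the successor map. It follows that $\mathcal{R}$ is invariant under restriction to the set of darts from which any given word is read.

Call two darts equivalent if the same word of length $L$ is read from both. Then $\mathcal{R}$ is the direct sum of its parts on the equivalence classes. The successor map and reversal together permute these classes transitively, so $\mathcal{R}$ is determined by its part on the class of $e_1$. Since $w$ is not conjugate to $w^{-1}$, this class consists of the $s$ rotations of $e_1$ by multiples of $|u|$. The part in question is therefore a submodule of $U^s\cong\big(K[\theta]/(\theta^s-1)\big)^k$, where $\theta$ acts by rotation. As $K[\theta]$ is a principal ideal domain, such a submodule is generated by $k$ elements. There are at most $(q^{ks})^k$ of them.
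\end{proof}

\begin{example}
Let $w=x^2$ and $k=1$. Then $X_x=X_{x^{-1}}=K^2$, and $J_x$ exchanges the coordinates. The systems of excess zero are given by the zero subspace and the lines spanned by $(1,1)$ and $(1,-1)$. Thus the expected number of nonzero vectors fixed by $g_x^2$ tends to $3$ for odd $q$, and to $2$ for even $q$.
\end{example}

\subsection{The Order of Vanishing}

In this subsection the word is fixed, and implied constants may depend on it, on $q$ and on $k$.

We use cumulants. Let $p$ be a function on the subsets of a nonempty finite set $D$, with $p(\emptyset)=1$. Its cumulant is
\[
\kappa(p)=\sum_P\alpha_P\prod_{B\in P}p(B),\qquad\alpha_P=(-1)^{|P|-1}(|P|-1)!,
\]
where $P$ runs over the partitions of $D$. This is the coefficient of $\prod_{e\in D}z_e$ in the formal series $\log\sum_Bp(B)\prod_{e\in B}z_e$. Consequently, $\kappa(p)=0$ if $D$ has a partition into two nonempty sets $B_1,B_2$ such that $p(B)=p(B\cap B_1)\,p(B\cap B_2)$ for all $B$. Taking $p\equiv1$ gives $\sum_P\alpha_P=0$ whenever $|D|\ge2$.

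\begin{prop}\label{prop:vanish}
Let $w\ne1$ be a cyclically reduced word in a free group of any finite rank. Then $\E_w[\chi]=O\big(n^{-(\delta(w)-1)/6}\big)$ as $N\to\infty$. If $\delta(w)=\infty$, then $\E_w[\chi]=0$.
\end{prop}
\begin{proof}
Let $r'\le L$ be the number of generators occurring in $w$, and discard all other generators. We use induction on $L$ and, for fixed $L$, downward induction on $r'$. Note that if a rotation of $w$ is obtained from a cyclically reduced word $w'$ by substituting nonempty words for its generators, without cancellation, then $\delta(w)\le\delta(w')$. Indeed, the substitution carries double factorizations to double factorizations.

\smallskip
\emph{Case 1: some generator occurs exactly once.} This is the case $\delta(w)=\infty$. The random matrix defined by $w$ is uniform. Since $\GL_N(K)$ is transitive on $\Omega$, we get $\E_w[\chi]=0$.

\smallskip
\emph{Case 2: there are letters $a\ne b$ such that the successor of every dart labeled $a$ is labeled $b$.} Then also $b\ne a^{-1}$. The occurrences of $ab$ and $b^{-1}a^{-1}$ in the cyclic word $w$ are disjoint. Replacing them by $a$ and $a^{-1}$ gives a shorter cyclic word $w'$. The substitution $a\mapsto ab$ turns $w'$ into $w$ without cancellation, so $w'$ is cyclically reduced and $\delta(w)\le\delta(w')$. This substitution is an automorphism of the free group, so $\E_w[\chi]=\E_{w'}[\chi]$, and the induction hypothesis applies.

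\smallskip
\emph{Case 3: neither of the above holds.} Then $\delta(w)\le r'$. For a family $P=(P_x)$ of partitions of the sets $D_x$, let $w_P$ be obtained from $w$ by using a separate generator for each block. Let $\kappa_x(v)$ be the cumulant of the function $B\mapsto p_x(B;v)$. Applying \eqref{eq:traj} to each $w_P$ gives
\begin{equation}\label{eq:cumulant}
\sum_{v\in\Omega^L}\prod_x\kappa_x(v)=\sum_P\Big(\prod_x\alpha_{P_x}\Big)\E_{w_P}[\fix]=\sum_P\Big(\prod_x\alpha_{P_x}\Big)\E_{w_P}[\chi].
\end{equation}
The second equality holds because $|D_x|\ge2$, so the coefficients sum to zero. The term in which every $P_x$ has one block is $\E_w[\chi]$. Every other $w_P$ is cyclically reduced of length $L$, involves more generators than $w$, and satisfies $\delta(w_P)\ge\delta(w)$. By induction, it suffices to show that the left side of \eqref{eq:cumulant} is $O(n^{-(r'-1)/6})$.

Consider the labelings with prescribed subspaces $R_a=R_a(v)$. The number of possible families $(R_a)$ does not depend on $N$, and each arises from at most $n^{kL-\dim\sum R_a}$ labelings. Put
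\[
\tilde R_x=J_x^{-1}R_{x^{-1}},\qquad I_x=\dim(R_x\cap\tilde R_x).
\]
By Claim \ref{cl:prob}, $p_x(B;v)=p_x^0(B)\,(1+O(1/n))$, where
\[
p_x^0(B)=\begin{cases}n^{-k|B|+\dim(R_x\cap U^B)}&\text{if }R_x\cap U^B=\tilde R_x\cap U^B,\\0&\text{otherwise.}\end{cases}
\]
For each partition of $D_x$, the product of $p_x^0$ over the blocks is at most $n^{-k|D_x|+I_x}$. Hence $\kappa_x(v)=O(n^{-k|D_x|+I_x})$.

Set $\epsilon_x=1$ if $R_x=\tilde R_x$ and this subspace splits along a partition of $D_x$ into two nonempty sets. Set $\epsilon_x=0$ otherwise. If $\epsilon_x=1$, then $\kappa(p_x^0)=0$, so the bound on $\kappa_x(v)$ improves by a factor of $n$. The family $(R_a)$ therefore contributes $O(n^{-E})$, where
\begin{align*}
E&=\dim\sum_aR_a-\sum_xI_x+\sum_x\epsilon_x\\
&\ge\sum_x\Big[\Big(\frac{\dim R_x+\dim\tilde R_x}2-I_x\Big)+\frac{c_x(R_x)+c_{x^{-1}}(R_{x^{-1}})}2+\epsilon_x\Big].
\end{align*}
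The inequality is Lemma \ref{lem:half}, and it holds for every order on the letters. The three terms in each bracket are nonnegative. This settles the case $r'=1$.

Suppose $r'\ge2$. Then every letter $a$ has $X_{ab}\ne0$ for at least two letters $b$. Indeed, otherwise all darts labeled $a^{-1}$ would have successors with the same label $b$. If $b\ne a^{-1}$ we would be in Case 2, and if $b=a^{-1}$ then $w$ would be a power of $a$.

Call $a$ \emph{internal} if both $X_a^-$ and $X_a^+$ are nonzero. In a uniformly random order, each letter is internal with probability at least $1/3$. So there is an order in which at least $r'/3$ generators $x$ are internal. For such an $x$ the bracket is at least $1/2$. Indeed, either $R_x\ne\tilde R_x$, or $c_x(R_x)\ge1$, or else $\epsilon_x=1$. Thus $E\ge r'/6$.
\end{proof}

\subsection{The Uniform Estimate}

\begin{proof}[Proof of Theorem \ref{thm:words}]
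Let $|z|\le Q^{-7}$, and consider a term of excess $j$ in \eqref{eq:Phi}. Each $\dim(R_a'/R_a)$ is at most $k\ell$, and their sum is at most $2j$. So the product of the M\"obius factors has absolute value at most $q^{k\ell j}\le Q^j$. The numbers $q^i|z|$ appearing in the denominators have sum at most $Lq^{k\ell}|z|\le1/2$, so the last product has absolute value at most $2$. By Proposition \ref{prop:count}, the function $\Phi_w$ has no poles in this disc and satisfies
\[
|\Phi_w(z)|\le2\sum_{j\ge0}Q^{5j+k}Q^jQ^{-7j}\le3Q^k.
\]

Let $\nu\ge1$ be the order of vanishing of $\Phi_w-\Phi_w(0)$ at the origin, possibly infinite. The hypothesis $Q^{20k}\le n$ implies that $N\ge k\ell$ and that $1/n$ lies in the disc. Proposition \ref{prop:rational} and the Schwarz lemma give
\begin{equation}\label{eq:schwarz}
\big|\E_w[\fix]-\Phi_w(0)\big|\le6Q^k\Big(\frac{Q^7}n\Big)^\nu\le\Big(\frac{Q^{10k}}n\Big)^\nu\le n^{-\nu/2}.
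\end{equation}
Together with Proposition \ref{prop:zero}, this proves part (2).

If $w$ is not a proper power, then $\delta(w)\ge2$. By Propositions \ref{prop:rational} and \ref{prop:vanish}, we have $\Phi_w(z)-1=O(z^{(\delta(w)-1)/6})$ along the sequence $z=q^{-N'}$, as $N'\to\infty$. Hence $\Phi_w(0)=1$ and $\nu\ge(\delta(w)-1)/6$. Part (1) now follows from \eqref{eq:schwarz}.
\end{proof}

\section{Spectral Bounds}\label{sec:spectral}

Fix $q$, $k$ and $d$. For $d<10^4$ both spectral theorems follow from $\lambda\le d$, so assume $d\ge10^4$. Put
\[
\varepsilon=\frac1{120k^2},\qquad\ell=\lfloor\varepsilon N\rfloor,\qquad h=\lceil\log d\rceil,\qquad\gamma=(d-1)^{-1/2}.
\]
Then $h\le r$, $\ 2h\gamma\le1/2$ and $d\gamma^3\le1/2$. We always take $N$ large. Implied constants may depend on any parameter that is fixed before $N$.

\subsection{Summing over Balanced Words}

\begin{defn}
\textbf{(Balanced Words)} A cyclically reduced word is \emph{balanced} if at least one of the following holds:
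\begin{itemize}
\item[(a)] any $h$ generators together have at most $\ell$ occurrences in it;
\item[(b)] each generator has at most $\ell$ occurrences, and its length is at most $\ell\sqrt{d-1}$.
\end{itemize}
\end{defn}

The next count follows Puder's enumeration of words that traverse each edge of a core graph twice \cite{Puder}. We use condition (a) to limit the number of short factors.

\begin{lem}\label{lem:wordcount}
Let $1\le\delta\le r$. The number of balanced words $w$ of length $L$ with $\delta(w)=\delta$ is at most $\gamma^{-L}(2L)^{3\delta+2}e^{3\delta\ell}$.
\end{lem}
\begin{proof}
We specify $w$ through a double factorization of size $\delta$, and bound the total weight when each factorization is given weight $\gamma^L$. This weight is the product of $\gamma^{|u_i|}$ over all factors.

There are at most $L$ choices for the rotation and $L^\delta$ choices for the lengths $|u_i|$. Given the lengths, there are at most $2^\delta\prod_i\gamma^{-2|u_i|}$ choices for the words $u_i$. The powers of $\gamma$ here cancel the weights of the first two uses of each index. The positions and signs of these $2\delta$ factors can be chosen in at most $(2L)^{2\delta}$ ways. So far we have a contribution of at most $L(2L)^{3\delta}$.

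The remaining factors form a sequence of at most $L$ symbols, from an alphabet of $2\delta\le d$ symbols $u_i^{\pm1}$. Call a symbol \emph{short} if $|u_i|\le2$, and \emph{long} otherwise. The weights of the long symbols sum to at most $d\gamma^3\le1/2$. The weights of the short symbols sum to at most $2\delta\gamma$. We bound the total weight of the sequences that can occur.
\begin{itemize}
\item For words satisfying (b), it is at most $(L+1)(1+2\delta\gamma)^L\le(L+1)e^{2\delta\ell}$.
\item For words satisfying (a), with $\delta\le h$, the weights of all symbols sum to at most $1$. The total is at most $L+1$.
\item For words satisfying (a), with $\delta>h$, the short symbols involve at most $2\delta$ generators. Hence the sequence has at most $\lceil2\delta/h\rceil\ell\le3\delta\ell/h$ short terms. If the weight of every short symbol is divided by $d$, the weights of all symbols sum to at most $1$. So the original total is at most $(L+1)d^{3\delta\ell/h}\le(L+1)e^{3\delta\ell}$.
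\end{itemize}
Conditions (a) and (b) together contribute at most $4Le^{3\delta\ell}$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:sum}
Let $w$ run over the balanced words that are not proper powers and satisfy $1\le|w|\le N^2$. Then
\[
\sum_w\gamma^{|w|}\,|\E_w[\chi]|\le N^{O(1)}.
\]
\end{prop}
\begin{proof}
For $L\le N^2$ and large $N$ we have $(2Lq^{k\ell})^{20k}\le(2N^2)^{20k}q^{N/6}\le q^N$. So Theorem \ref{thm:words} applies to every balanced word of such a length. Words with $\delta(w)=\infty$ contribute nothing. If $2\le\delta(w)=\delta\le r$, then
\[
|\E_w[\chi]|\le2^{-N\delta/24}\le e^{-N\delta/40}\le e^{-3\delta\ell}.
\]
By Lemma \ref{lem:wordcount}, the sum is at most $\sum_{L\le N^2}r(2L)^{3r+2}$.
\end{proof}

We will also need to count the strings of letters with a given cyclic reduction. Reduce a string of length $\Lambda$ from left to right, so that each letter either cancels the last surviving letter or is appended. The result can be written uniquely as $cwc^{-1}$, without cancellation and with $w$ cyclically reduced. We call $w$ the \emph{core} of the string.

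\begin{claim}\label{cl:cores}
Let $w$ be cyclically reduced of length $L\ge0$.
\begin{enumerate}
\item At most $(2\sqrt d)^\Lambda\gamma^L$ strings of length $\Lambda$ have core $w$.
\item Among the concatenations of $2p$ reduced words of length $m$, at most $\big(2(m+1)\gamma^{-m}\big)^{2p}\gamma^L$ have core $w$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix the set of steps at which a cancellation occurs. Together with $L$, it determines the positions that spell $w$. It also determines a matching of the other $\Lambda-L$ positions into pairs carrying inverse letters. The string is then determined by the earlier letter of each pair. This gives the bound $2^\Lambda d^{(\Lambda-L)/2}$, and hence (1).

In (2) we have $\Lambda=2pm$. Within each of the $2p$ reduced words, all cancelling steps come first. So there are at most $(m+1)^{2p}$ choices for the set of these steps. Reading from left to right, the earlier letter of a pair has at most $d-1$ choices. The exception is the first letter of one of the $2p$ words, which has $d\le2(d-1)$ choices.
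\end{proof}

\subsection{The Bound for Large Degree}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d\le q^{200k^3}$, the error term is at least $d$ and there is nothing to prove. So assume $d>q^{200k^3}$. Put
\[
\beta=q^{k/\varepsilon}=q^{120k^3},\qquad\sigma=\Big(1+\frac{2h\beta^2}{d-1}\Big)^{1/2}.
\]
Since $\sigma>1$, we may fix $m$, independent of $N$, such that $4m(m+1)r^{h/2}\le\sigma^m$. Let
\[
\Theta=2r^{h/2}\sigma^m\gamma^{-m}.
\]

\emph{Step 1: splitting $A_m$.} For a reduced word $u$ of length $m$, let $\tau(u)$ be the largest total number of occurrences in $u$ of a set of $h$ generators. For $1\le\tau\le m$, let $\mathcal{U}_\tau$ be the set of such words with $\tau(u)=\tau$, and let $f_\tau=\sum_{u\in\mathcal{U}_\tau}u$. Then $A_m=\sum_\tau f_\tau$.

Fix a set of $h$ generators. Give their letters weight $\beta^2$, and all other letters weight $1$. The reduced words of length $m$ then have total weight at most $2(d-1+2h\beta^2)^m$. Summing over the at most $r^h$ sets of generators gives
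\begin{equation}\label{eq:rare}
\beta^{2\tau}|\mathcal{U}_\tau|\le2r^h(d-1+2h\beta^2)^m\le\Theta^2.
\end{equation}

\emph{Step 2: a moment of each part.} Fix $\tau$, and let $p=\lfloor\varepsilon N/(2\tau)\rfloor$. We have
\[
\E\|\rho(f_\tau)\|^{2p}\le\E\tr\big(\rho(f_\tau)\rho(f_\tau)^*\big)^p=\sum_{u_1,\dots,u_{2p}\in\mathcal{U}_\tau}\E_{u_1u_2^{-1}\cdots u_{2p-1}u_{2p}^{-1}}[\chi].
\]

The number of tuples with trivial product is the coefficient of $1$ in $(f_\tau f_\tau^*)^p$. By Lemma \ref{lem:haagerup} and \eqref{eq:rare}, it is at most $\big((m+1)\Theta\beta^{-\tau}\big)^{2p}$. Each such tuple contributes at most $n^k=\beta^{\varepsilon N}\le\beta^{2p\tau+2m}$. So together they contribute at most $\beta^{2m}\big((m+1)\Theta\big)^{2p}$.

For every other tuple, the core $w$ has length between $1$ and $2pm\le N^2$. It satisfies condition (a), since $2p\tau\le\ell$. By Claim \ref{cl:cores}(2), these tuples contribute at most
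\[
\big((m+1)\Theta\big)^{2p}\sum_{\substack{w\text{ balanced}\\1\le|w|\le N^2}}\gamma^{|w|}\,|\E_w[\chi]|.
\]
Proposition \ref{prop:sum} bounds the part of this sum over non-powers by $N^{O(1)}$. There are at most $2\gamma^{-2L/s}$ words of length $L$ that are $s$-th powers. By Theorem \ref{thm:words}(2), those of maximal exponent $s$ contribute at most $2q^{k^2s}\gamma^{L-2L/s}$. For $s=2$ this is a constant. For $3\le s\le L$ it is at most $2(q^{k^2}\gamma^{1/3})^L\le2$, because $d-1\ge q^{6k^2}$. Altogether,
\[
\E\|\rho(f_\tau)\|^{2p}\le N^{O(1)}\big((m+1)\Theta\big)^{2p}.
\]

\emph{Step 3: conclusion.} By Markov's inequality, $\|\rho(f_\tau)\|>2(m+1)\Theta$ with probability at most $N^{O(1)}4^{-p}$. This tends to zero, since $p$ grows linearly with $N$. There are only $m$ values of $\tau$. So with probability tending to $1$,
\[
\|\rho(A_m)\|\le2m(m+1)\Theta\le\sigma^{2m}(d-1)^{m/2}.
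\]
On this event, suppose that $\lambda>2\sqrt{d-1}$, and write $\lambda=\sqrt{d-1}\,(\zeta+\zeta^{-1})$ with $\zeta>1$. Claim \ref{cl:nb} gives $\zeta\le\sigma^2$. Hence
\[
\lambda-2\sqrt{d-1}=\sqrt{d-1}\,\frac{(\zeta-1)^2}\zeta\le\frac{4h^2\beta^4}{(d-1)^{3/2}}\le32\,q^{480k^3}\frac{\log^2d}{d^{3/2}}\le q^{500k^3}\frac{\log^2d}{d^{3/2}}.\qedhere
\]
\end{proof}

\subsection{The Bound for Large Fields}

Here we use a single moment of the adjacency operator. The strings that use some generator too often are shown to make up a negligible part of that moment.

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Let $\Lambda$ be the largest even integer not exceeding $\ell\sqrt d/6$, and let $\Delta=|\Omega|-1$ be the dimension of $\rho$. For a random operator $Y$ on the space of $\rho$, put
\[
\|Y\|_\Lambda=\big(\Delta^{-1}\,\E\tr(Y^*Y)^{\Lambda/2}\big)^{1/\Lambda}.
\]
This is a norm. It is bounded by the supremum of the operator norm of $Y$, and H\"older's inequality gives $\Delta^{-1}|\E\tr Y^\Lambda|\le\|Y\|_\Lambda^\Lambda$. Let $M=\|\rho(A_1)\|_\Lambda$. We claim that
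\begin{equation}\label{eq:M}
M^\Lambda\le N^{O(1)}(2\sqrt d)^\Lambda.
\end{equation}
To prove this, we may assume that $M\ge2\sqrt d$.

The quantity $M^\Lambda$ is the sum of $\Delta^{-1}\E_W[\chi]$ over all strings $W$ of length $\Lambda$. Call a generator \emph{heavy} in $W$ if it occurs more than $\ell$ times. Let $H$ be the sum over the strings with no heavy generator. For $\emptyset\ne Z\subseteq S$, let $H_Z$ be the sum over the strings in which every element of $Z$ is heavy. By inclusion--exclusion,
\[
M^\Lambda\le|H|+\sum_{Z\ne\emptyset}|H_Z|.
\]

The cores of the strings counted by $H$ satisfy condition (b). For the trivial core and for proper powers we use $|\chi|\le\Delta$, noting that there are at most $2L\gamma^{-L}$ proper powers of length $L\ge1$. For the other cores we use Proposition \ref{prop:sum}. Claim \ref{cl:cores}(1) then gives $|H|\le N^{O(1)}(2\sqrt d)^\Lambda$.

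To bound $H_Z$, introduce a complex variable $z_x$ for each $x\in Z$, and put
\[
Y(z)=\rho(A_1)+\sum_{x\in Z}(z_x-1)\big(\rho(x)+\rho(x^{-1})\big).
\]
Then $H_Z$ is the sum of the coefficients of the polynomial $\Delta^{-1}\E\tr Y(z)^\Lambda$ over the monomials of degree greater than $\ell$ in every variable. When all $|z_x|=2$, this polynomial has absolute value at most
\[
(M+6|Z|)^\Lambda\le M^\Lambda e^{6|Z|\Lambda/M}\le M^\Lambda e^{\ell|Z|/2}.
\]
Cauchy's estimates give $|H_Z|\le M^\Lambda(\sqrt e/2)^{\ell|Z|}$. Since $\sqrt e<2$, we obtain $\sum_{Z\ne\emptyset}|H_Z|=o(M^\Lambda)$. This proves \eqref{eq:M}.

It follows that $\E\lambda^\Lambda\le\Delta M^\Lambda\le n^kN^{O(1)}(2\sqrt d)^\Lambda$. As $N\to\infty$, we have $n^{k/\Lambda}\to\exp(720k^3\log q/\sqrt d)$. Markov's inequality now gives the first assertion. The second follows from $e^t\le1+2t$ for $0\le t\le1$.
\end{proof}

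\begin{rem}\label{rem:barrier}
The following heuristic indicates the limit of the method. A trajectory of length comparable to $dN$ can reveal all $r$ matrices completely, and no randomness is left for its later steps. Moments of that order detect an eigenvalue $\sqrt{d-1}\,(\zeta+\zeta^{-1})$ only when $\zeta-1$ is at least of order $1/d$, for fixed $q$ and $k$. This corresponds to an additive error of order $d^{-3/2}$, which Theorem \ref{thm:main} reaches up to the factor $\log^2d$. Removing the error term for a fixed degree appears to require control of word measures after the matrices have been fully exposed.
\end{rem}

\end{document}
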